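\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[linktocpage]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{An elementary proof of the multiplicative inequality of Riesz transform type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On every complete Riemannian manifold, Ouhabaz's inequality
$$ \| \nabla f \|_p^2 \le C_\epsilon \| \Delta^{\frac12+\epsilon} f \|_{p_0}
\| \Delta^{\frac12-\epsilon} f \|_{p_1} $$
holds for $0<\epsilon\le\frac12$ and $p_0,p_1,p\in(1,2]$ with
$\frac1{p_0}+\frac1{p_1}=\frac2p$. We give a short proof in the full abstract setting of
sub-Markovian semigroups, with an explicit dimension-free constant. It combines one Laplace
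transform identity with the inequalities of Cauchy-Schwarz and Chebyshev. It uses no maximal
theorem, $L^p$ square function estimate, $\mathcal R$-boundedness, $H^\infty$ functional
calculus or obstacle problem.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}

Consider a complete Riemannian manifold $M$ with gradient $\nabla$ and non-negative Laplacian
$\Delta$. Since $\|\nabla f\|_2=\|\Delta^{1/2}f\|_2$, the Riesz transform
$\nabla\Delta^{-1/2}$ is bounded on $L^2(M)$, and Strichartz \cite{Strichartz} asked what
happens on $L^p(M)$. Boundedness was obtained by Bakry \cite{Bakry} for $1<p<\infty$ when the
Ricci curvature is non-negative, and by Coulhon and Duong \cite{CD99} for $1<p\le2$ under
volume doubling and a Gaussian heat kernel bound. With no assumption on $M$, the latter authors
showed in \cite{CD03} that $\|\nabla f\|_p^2\le C\|\Delta f\|_p\|f\|_p$ for $1<p\le 2$.
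Ouhabaz (\cite{Ouhabaz}, Theorem 3.1) brought both powers of $\Delta$ arbitrarily close to
$\frac12$:
\begin{equation}\label{eq-intro}
\| \nabla f \|_p^2 \le C_\epsilon \| \Delta^{\frac12+\epsilon} f \|_{p_0}
\| \Delta^{\frac12-\epsilon} f \|_{p_1},
\qquad \frac1{p_0}+\frac1{p_1}=\frac2p,
\end{equation}
for $p_0,p_1\in(1,2]$ and $\epsilon\in(0,\frac12]$. His theorem allows a sub-Markovian
generator $\cL$ in place of $\Delta$ and an abstract gradient $\Gamma$ in place of $\nabla$.

The proof in \cite{Ouhabaz} starts from the $L^p$ bound for the Littlewood-Paley-Stein
functional, which rests on the maximal theorem for semigroups. This bound is converted into
$\mathcal R$-boundedness of $\sqrt t\,\Gamma e^{-t\cL}$ and then, through the $H^\infty$
calculus on $L^p$, into bounds for square functions built on $\Gamma F(t\cL)$.

A second route is now available. Following Ouyang, Spector and Stockdale \cite{OSS}, Chen,
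Jiang, Li and Li \cite{CJLL} solve an obstacle problem for a shift of $\Delta^{1/2}$ and deduce
that the Riesz transform is of weak type $(1,1)$ on every complete manifold. Their result
extends to $\cL=\Gamma^*\Gamma$ with $\Gamma$ local. One reaches \eqref{eq-intro} from there by
Marcinkiewicz interpolation, followed by a moment inequality for fractional powers between
three Lebesgue spaces. This route also gives $\epsilon=0$, which is not part of Ouhabaz's
theorem and is not claimed here.

\smallskip
The aim of this paper is to prove Ouhabaz's theorem directly, for all its exponents and under
slightly weaker hypotheses. We work with the linear operators
$$ T_kg=\int_0^\infty k(t)\,\Gamma e^{-t\cL}g\,dt,\qquad \int_0^\infty k(t)^2\,dt\le1, $$
and make two observations. First, the distribution function of $|T_kg|$ has a majorant which
does not depend on $k$ (Proposition \ref{prop-level}). Second, for each $s>0$ the function
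$2\sqrt\epsilon\,(sz^{\frac12+\epsilon}+s^{-1}z^{\frac12-\epsilon})^{-1}$ is the Laplace
transform of such a $k$, so that
$$ 2\sqrt\epsilon\;\Gamma f=s\,T_k\cL^{\frac12+\epsilon}f+s^{-1}\,T_k\cL^{\frac12-\epsilon}f $$
(Proposition \ref{prop-formula}). The theorem follows by choosing, for each level set of
$|\Gamma f|$, the value of $s$ which balances the two terms. Apart from the spectral theorem and
textbook facts on semigroups, the only result we quote is the scalar Paley-Wiener theorem.

\smallskip
Several ingredients come from earlier work. The weight $u^{q-2}$ in the proof of Proposition
\ref{prop-level} is due to Stein \cite{Stein}, and is used in \cite{CDL} and \cite{Ouhabaz}.
Truncating a function at the level under consideration is Marcinkiewicz's device. Ledoux
\cite{Ledoux} combined it with a semigroup time depending on the level to prove improved Sobolev
inequalities, and this is the idea which replaces the maximal theorem here. The Cauchy-Schwarz
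inequality against a square integrable Laplace kernel is applied to the Poisson semigroup in
\cite{CDLY}, Section 2.2. Finally, the case $p_0=p_1$ of \eqref{eq-intro} is easier than the
general one, see Remark \ref{rem-equal}. It is close to L.~Chen's estimate of quasi Riesz
transforms \cite{Chen}, which rests on $\|\nabla e^{-t\Delta}\|_{p\to p}\le Ct^{-1/2}$.

\section{Level set estimates in an abstract setting}\label{sec2}

Let $(X,\mu)$ be a $\sigma$-finite measure space and $\cL$ a non-negative self-adjoint operator
on $L^2(X)$ for which $P_t=e^{-t\cL}$ is sub-Markovian. Then $P_t$ is a positive contraction on
$L^q$ for $1\le q\le\infty$, and a strongly continuous analytic semigroup on $L^q$ for
$1<q<\infty$ (\cite{Davies}, Theorems 1.4.1 and 1.4.2). Its generator on $L^q$ is written
$-\cL_q$.

Let $\Gamma$ be a linear map from $D(\cL^{1/2})$ to the measurable sections of a field of
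Hilbert spaces $(K_x)_{x\in X}$, and let $|\Gamma u|$ denote the pointwise norm. We make three
assumptions. The first is that, for some $\delta>0$,
\begin{equation}\label{A1}
\|\Gamma u\|_2\le\delta\,\|\cL^{1/2}u\|_2,\qquad u\in D(\cL^{1/2}).
\end{equation}
The second is that for each $q\in(1,2]$ there exists $\alpha_q>0$ such that
\begin{equation}\label{A2}
\alpha_q\int_X u^{q-2}|\Gamma u|^2\,d\mu\le q\int_X u^{q-1}\cL u\,d\mu
\end{equation}
whenever $u\in D(\cL)\cap D(\cL_q)\cap L^\infty$ and $u>0$ a.e. The third is that, for
$1<p<\infty$ and $f_n\in D(\cL^{1/2})$,
\begin{equation}\label{A3}
\big[\,f_n\to f \ \text{ and }\ \Gamma f_n\to G\ \text{ in } L^p\,\big]
\ \Longrightarrow\ G=\Gamma f .
\end{equation}
In other words, $\Gamma$ is closable in $L^p$, and $\Gamma f$ refers to the closure when
$f\notin D(\cL^{1/2})$.

These assumptions follow from those of \cite{Ouhabaz}, which are \eqref{A1}, the two conditions
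$$ \cL(u^q)\le q\,u^{q-1}\cL u-\alpha_q u^{q-2}|\Gamma u|^2,\qquad \int_X\cL(u^q)\,d\mu\ge0 $$
for $0\le u\in D(\cL)\cap L^\infty$, and \eqref{A3} with a.e.\ convergence instead of
convergence in $L^p$. Indeed, for $u$ as in \eqref{A2} we have $u^{q-1}\cL u\in L^1$, and
\eqref{A2} is obtained by integration. Property \eqref{A3} is obtained by passing to a
subsequence.

The model case is $\cL=\Delta$ and $\Gamma=\nabla$ on a complete manifold, where \eqref{A1} and
\eqref{A3} are clear. For $u$ as in \eqref{A2} and $\eta>0$, the function
$\varphi=(u+\eta)^{q-1}-\eta^{q-1}$ lies in $W^{1,2}(M)$, satisfies $0\le\varphi\le u^{q-1}$,
and
$$ (q-1)\int_M(u+\eta)^{q-2}|\nabla u|^2\,d\mu=\int_M\varphi\,\Delta u\,d\mu. $$
Letting $\eta\to0$ gives \eqref{A2} with $\alpha_q=q(q-1)$, whatever the dimension.
Schr\"odinger operators and elliptic operators in divergence form are further examples, see
\cite{Ouhabaz}, Section 2.

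\smallskip
By \eqref{A1} we can write $\Gamma=R\cL^{1/2}$ with $R$ bounded on $L^2$. The spectral theorem
gives $\int_0^\infty\|\cL^{1/2}P_tg\|_2^2\,dt\le\frac12\|g\|_2^2$. Let $B$ be the closed unit
ball of the real space $L^2(0,\infty)$. For $k\in B$ and $g\in L^2(X)$, both integrals in
\begin{equation}\label{eq-T}
T_kg:=\int_0^\infty k(t)\,\Gamma P_tg\,dt=R\int_0^\infty k(t)\,\cL^{1/2}P_tg\,dt
\end{equation}
therefore converge absolutely in $L^2$. We always take versions of $P_tg$ and $\Gamma P_tg$
which are measurable in $(t,x)$. Set
$$ A_q=\frac1{\alpha_q}+\frac1{q-1}. $$

\begin{proposition}\label{prop-level}
Assume \eqref{A1} and \eqref{A2}. Let $q\in(1,2]$ and $g\in L^1\cap L^\infty$ with
$\|g\|_q<1$. There exists a function $\omega\ge0$ with
$\int_0^\infty\omega(\lambda)\,d\lambda\le4A_q$ such that
$$ \mu\big\{|T_kg|>6\lambda^{1/q}\big\}\le\omega(\lambda)
\qquad\text{for all } \lambda>0 \text{ and all } k\in B. $$
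\end{proposition}

\begin{proof}
Suppose first that $g>0$ a.e., and put $u=P_tg$. Then $u>0$ a.e. Indeed, if $u$ vanishes on a
set $Z$ of finite measure, then $\int_X g\,P_t1_Z\,d\mu=0$, so $P_t1_Z=0$, and $\mu(Z)=0$
because $e^{-t\cL}$ is injective. The right hand side of \eqref{A2} equals
$-\frac{d}{dt}\|u\|_q^q$. Hence
\begin{equation}\label{eq-J}
J:=\int_0^\infty u^{q-2}|\Gamma u|^2\,dt
\qquad\text{satisfies}\qquad \|J\|_1\le\frac{\|g\|_q^q}{\alpha_q}.
\end{equation}
Let $\tau=\lambda^{1/q}$ and $h=(g/\tau-1)^+$. From $g\le\tau(1+h)$ we get
$u\le\tau(1+P_th)$, and so $u^{2-q}\le\tau^{2-q}(1+P_th)$ because $0\le2-q\le1$. By the
Cauchy-Schwarz inequality in $t$,
$$ |T_kg|^2\le J\int_0^\infty k^2u^{2-q}\,dt\le J\,\tau^{2-q}(1+v),
\qquad v:=\int_0^\infty k(t)^2P_th\,dt. $$
Thus $|T_kg|\le\sqrt2\,\tau$ wherever $J\le\lambda$ and $v\le1$. Since
$\mu\{v>1\}\le\|v\|_1\le\|h\|_1$, we obtain
\begin{equation}\label{eq-level}
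\mu\big\{|T_kg|>\sqrt2\,\lambda^{1/q}\big\}
\le\mu\{J>\lambda\}+\int_X\big(\lambda^{-1/q}g-1\big)^+\,d\mu .
\end{equation}
The right hand side does not depend on $k$, and its integral over $\lambda\in(0,\infty)$ is
$\|J\|_1+\frac1{q-1}\|g\|_q^q\le A_q$.

A general $g$ can be written as $w_1-w_2+i(w_3-w_4)$ with $0<w_j\in L^1\cap L^\infty$ and
$\|w_j\|_q<1$: add one small, strictly positive function of $L^1\cap L^\infty$ to each of
$(\operatorname{Re}g)^\pm$ and $(\operatorname{Im}g)^\pm$. As $4\sqrt2<6$, we may take for
$\omega$ the sum of the right hand sides of \eqref{eq-level} for $w_1,\dots,w_4$.
\end{proof}

\section{The multiplicative inequality}\label{sec3}

The following statement contains Theorem 3.1 of \cite{Ouhabaz}.

\begin{theorem}\label{thm-main}
Assume \eqref{A1}, \eqref{A2} and \eqref{A3}. Let $p_0,p_1,p\in(1,2]$ satisfy
$\frac1{p_0}+\frac1{p_1}=\frac2p$ and let $\epsilon\in(0,\frac12]$. Then
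\begin{equation}\label{eq-main}
\|\Gamma f\|_p^2\le\frac C\epsilon\,\|\cL_{p_0}^{\frac12+\epsilon}f\|_{p_0}\,
\|\cL_{p_1}^{\frac12-\epsilon}f\|_{p_1}
\end{equation}
for all $f\in D(\cL_{p_0}^{\frac12+\epsilon})\cap D(\cL_{p_1}^{\frac12-\epsilon})$, with
$C=36\,(4A_{p_0}+4A_{p_1})^{2/p}$.
\end{theorem}

Here $\cL^0=I$. On a complete manifold $\alpha_q=q(q-1)$, so $C$ depends on $p_0$ and $p_1$
only. The link between $\Gamma f$ and the operators $T_k$ is the next formula, which is a
statement about $L^2$ alone.

\begin{proposition}\label{prop-formula}
Assume \eqref{A1}. For every $\epsilon\in(0,\frac12]$ and $s>0$ there exists $k\in B$ such that
\begin{equation}\label{eq-formula}
2\sqrt\epsilon\;\Gamma f=s\,T_k\cL^{\frac12+\epsilon}f+s^{-1}\,T_k\cL^{\frac12-\epsilon}f,
\qquad f\in D(\cL).
\end{equation}
\end{proposition}

\begin{proof}
We use the Paley-Wiener theorem (\cite{Rudin}, Theorem 19.2): if $m$ is holomorphic on
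$\{\operatorname{Re}z>0\}$ and $\int_\RR|m(x+iy)|^2\,dy\le2\pi$ for all $x>0$, then
$m(z)=\int_0^\infty k(t)e^{-tz}\,dt$ with $\int_0^\infty|k|^2\,dt\le1$. Take
$$ m(z)=\frac{2\sqrt\epsilon}{sz^{\frac12+\epsilon}+s^{-1}z^{\frac12-\epsilon}} . $$
The arguments of the two terms in the denominator differ by $2\epsilon|\arg z|<\frac\pi2$. The
squared modulus of their sum is therefore at least
$s^2|z|^{1+2\epsilon}+s^{-2}|z|^{1-2\epsilon}$. Using $|z|\ge|y|$ and substituting
$r=s^2y^{2\epsilon}$,
$$ \int_\RR|m(x+iy)|^2\,dy
\le\int_0^\infty\frac{8\epsilon}{s^2y^{2\epsilon}+s^{-2}y^{-2\epsilon}}\,\frac{dy}y
=4\int_0^\infty\frac{dr}{1+r^2}=2\pi . $$
So $m$ is the Laplace transform of some $k$, which is real because $m$ is real on $(0,\infty)$.
Thus $k\in B$, and for every $\xi\ge0$ (both sides vanish at $\xi=0$)
$$ 2\sqrt\epsilon\;\xi^{1/2}=\Big(\int_0^\infty k(t)\,\xi^{1/2}e^{-t\xi}\,dt\Big)
\big(s\xi^{\frac12+\epsilon}+s^{-1}\xi^{\frac12-\epsilon}\big). $$
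Since $\int_0^\infty|k(t)|\,\xi^{1/2}e^{-t\xi}\,dt\le1$, the spectral theorem and Fubini's
theorem allow us to replace $\xi$ by $\cL$ and to evaluate at $f$. Applying $R$ and using
\eqref{eq-T} gives \eqref{eq-formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We begin with $f$ in the space
$$ \cD=\{f\in D(\cL):\ f,\ \cL f\in L^1\cap L^\infty\}. $$
For such $f$ we have $f-P_tf=\int_0^tP_r\cL f\,dr$. Hence $f\in D(\cL_q)$ for $1<q<\infty$, and
$\|f-P_tf\|_q\le\min(2\|f\|_q,\,t\|\cL f\|_q)$ for $1\le q\le\infty$. The standard formula
(\cite{Yosida}, Section IX.11)
$$ \cL_q^af=c_a\int_0^\infty(f-P_tf)\,\frac{dt}{t^{1+a}},\qquad 0<a<1,\quad f\in D(\cL_q), $$
shows that $g_0=\cL^{\frac12+\epsilon}f$ and $g_1=\cL^{\frac12-\epsilon}f$ belong to
$L^1\cap L^\infty$ and do not depend on the space $L^q$ in which the powers are taken. For
$\epsilon=\frac12$ this is immediate.

Fix numbers $N_j>\|g_j\|_{p_j}$, $j=0,1$, and let $\omega_j$ be the function which Proposition
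\ref{prop-level} associates with $g_j/N_j$ and $q=p_j$. Given $\lambda>0$, choose $s>0$ such
that
$$ sN_0\lambda^{1/p_0}=s^{-1}N_1\lambda^{1/p_1}. $$
The common value is $\sqrt{N_0N_1}\,\lambda^{1/p}$, since $\frac1{p_0}+\frac1{p_1}=\frac2p$.
Write \eqref{eq-formula} for this $s$. Outside a set of measure at most
$\omega_0(\lambda)+\omega_1(\lambda)$, each of the two terms on its right hand side has length
at most $6\sqrt{N_0N_1}\,\lambda^{1/p}$. Therefore
$$ \mu\Big\{\Big(\frac{\sqrt\epsilon\,|\Gamma f|}{6\sqrt{N_0N_1}}\Big)^p>\lambda\Big\}
\le\omega_0(\lambda)+\omega_1(\lambda). $$
Integration over $\lambda\in(0,\infty)$ yields
$$ \Big(\frac{\sqrt\epsilon\,\|\Gamma f\|_p}{6\sqrt{N_0N_1}}\Big)^p\le4A_{p_0}+4A_{p_1}, $$
and we obtain \eqref{eq-main} for $f\in\cD$ by letting $N_j\to\|g_j\|_{p_j}$.

It remains to pass to $E=D(\cL_{p_0}^{\frac12+\epsilon})\cap D(\cL_{p_1}^{\frac12-\epsilon})$,
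which we equip with the sum of the two graph norms. Let $f\in E$ and $S_n=n(n+\cL)^{-1}$. Since
$\cL S_n=n(I-S_n)$, the operator $S_n$ is bounded from $L^{p_0}\cap L^{p_1}$ into $E$ and maps
the dense subspace $L^1\cap L^\infty$ into $\cD$. So $S_nf$ lies in the closure of $\cD$ in
$E$. Moreover $S_nf\to f$ in $E$, because $S_n$ commutes with the fractional powers and tends
strongly to $I$ on $L^{p_0}$ and on $L^{p_1}$. Hence there exist $f_n\in\cD$ with $f_n\to f$ in
$E$, and thus in $L^p$, as $p$ lies between $p_0$ and $p_1$. By \eqref{eq-main} applied to
$f_n-f_m$, the sequence $\Gamma f_n$ is Cauchy in $L^p$. Its limit is $\Gamma f$ by \eqref{A3},
and \eqref{eq-main} passes to the limit.
\end{proof}

\begin{remark}\label{rem-equal}
When $p_0=p_1=p$, level sets are not needed. For $0<g\in L^1\cap L^\infty$ and $u=P_tg$,
H\"older's inequality gives
$\|\Gamma u\|_p^2\le\|g\|_p^{2-p}\int_Xu^{p-2}|\Gamma u|^2\,d\mu$. Hence
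$\|T_kg\|_p\le\alpha_p^{-1/2}\|g\|_p$ by \eqref{eq-J}, and the same bound holds with a factor
$4$ for complex $g$. Taking $L^p$ norms in \eqref{eq-formula} and minimizing over $s$ gives
\eqref{eq-main} with $C=16/\alpha_p$.
\end{remark}

\section{A pointwise bound and the case $p>2$}\label{sec4}

The Littlewood-Paley-Stein functional
$$ H_\Gamma(g)=\Big(\int_0^\infty|\Gamma P_tg|^2\,dt\Big)^{1/2} $$
played no role above. It is observed in \cite{Ouhabaz}, Section 4, that the multiplicative
inequality persists for exponents larger than $2$ whenever $H_\Gamma$ is bounded on the
corresponding spaces. This too follows from \eqref{eq-formula}, by way of a pointwise inequality
whose case $\epsilon=\frac12$ is known (see \cite{CD03} and \cite{Ouhabaz}).

\begin{proposition}\label{prop-pointwise}
Assume \eqref{A1} and let $\epsilon\in(0,\frac12]$. For $f\in D(\cL)$,
\begin{equation}\label{eq-pointwise}
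|\Gamma f|^2\le\frac1\epsilon\,H_\Gamma(\cL^{\frac12+\epsilon}f)\,
H_\Gamma(\cL^{\frac12-\epsilon}f)\qquad\text{a.e.}
\end{equation}
Let $p_0,p_1,p\in(1,\infty)$ satisfy $\frac1{p_0}+\frac1{p_1}=\frac2p$. If \eqref{A3} holds and
$\|H_\Gamma(g)\|_{p_j}\le C_j\|g\|_{p_j}$ for $g\in L^1\cap L^\infty$ and $j=0,1$, then
\eqref{eq-main} holds with $C=C_0C_1$.
\end{proposition}

\begin{proof}
By the Cauchy-Schwarz inequality, $|T_kg|\le H_\Gamma(g)$ for $k\in B$. So \eqref{eq-formula}
gives, outside a single null set and for all rational $s>0$,
$$ 2\sqrt\epsilon\,|\Gamma f|\le s\,H_\Gamma(\cL^{\frac12+\epsilon}f)
+s^{-1}H_\Gamma(\cL^{\frac12-\epsilon}f). $$
Taking the infimum over $s$ proves \eqref{eq-pointwise}. H\"older's inequality then gives
\eqref{eq-main} on $\cD$, and the last paragraph of the proof of Theorem \ref{thm-main} applies
without change.
\end{proof}

\begin{thebibliography}{99}

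\bibitem{Bakry} D. Bakry, \'Etude des transformations de Riesz dans les vari\'et\'es
riemanniennes \`a courbure de Ricci minor\'ee, \emph{S\'eminaire de Probabilit\'es XXI},
Lecture Notes in Math. 1247, Springer, 1987, 137--172.

\bibitem{Chen} L. Chen, Sub-Gaussian heat kernel estimates and quasi Riesz transforms for
$1\le p\le2$, \emph{Publ. Mat.} 59 (2015), 313--338.

\bibitem{CDLY} P. Chen, X.T. Duong, J. Li and L. Yan, Riesz transforms on complete Riemannian
manifolds for $p>2$, arXiv:2611.35488 (2026).

\bibitem{CJLL} R. Chen, R. Jiang, B. Li and H.-Q. Li, The Coulhon--Duong conjecture for the
Riesz transform on complete Riemannian manifolds, arXiv:2609.23503 (2026).

\bibitem{CD99} T. Coulhon and X.T. Duong, Riesz transforms for $1\le p\le2$,
\emph{Trans. Amer. Math. Soc.} 351 (1999), 1151--1169.

\bibitem{CD03} T. Coulhon and X.T. Duong, Riesz transform and related inequalities on
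noncompact Riemannian manifolds, \emph{Comm. Pure Appl. Math.} 56 (2003), 1728--1751.

\bibitem{CDL} T. Coulhon, X.T. Duong and X.D. Li, Littlewood-Paley-Stein functions on complete
Riemannian manifolds for $1\le p\le2$, \emph{Studia Math.} 154 (2003), 37--57.

\bibitem{Davies} E.B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University
Press, 1989.

\bibitem{Ledoux} M. Ledoux, On improved Sobolev embedding theorems, \emph{Math. Res. Lett.} 10
(2003), 659--669.

\bibitem{Ouhabaz} E.M. Ouhabaz, A multiplicative inequality of Riesz transform type on general
Riemannian manifolds, arXiv:2406.01097 (2024).

\bibitem{OSS} Y. Ouyang, D. Spector and C.B. Stockdale, A dimension-free weak-type $(1,1)$
bound for the vector Riesz transform on $\RR^n$, arXiv:2608.18068 (2026).

\bibitem{Rudin} W. Rudin, \emph{Real and Complex Analysis}, 3rd edition, McGraw-Hill, 1987.

\bibitem{Stein} E.M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood-Paley
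Theory}, Ann. of Math. Studies 63, Princeton University Press, 1970.

\bibitem{Strichartz} R.S. Strichartz, Analysis of the Laplacian on the complete Riemannian
manifold, \emph{J. Funct. Anal.} 52 (1983), 48--79.

\bibitem{Yosida} K. Yosida, \emph{Functional Analysis}, 6th edition, Springer, 1980.

\end{thebibliography}

\end{document}
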